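# Quillen's $F$-isomorphism theorem for higher Artin stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\ell$ be a prime number and let $k$ be a field of characteristic $\ne\ell$ and of finite $\ell$-cohomological dimension. Let $\mathcal X$ be an Artin $n$-stack strongly of finite presentation over $k$, with $n$ arbitrary, and let $K$ be a commutative ring in $D^+_c(\mathcal X,\mathbb F_\ell)$. We show that $H^*(\mathcal X,K)$ is determined up to $F$-isomorphism by its restrictions along the maps $BA\to\mathcal X$, where $A$ runs through elementary abelian $\ell$-groups. This extends a theorem of Illusie and Zheng on quotient stacks and Deligne–Mumford stacks. The $F$-isomorphism is uniform for $n\le 1$, and this range is optimal: for every $\ell$, uniformity fails for some $2$-stack, even with constant coefficients.

## Introduction

Quillen [Q] showed that the mod $\ell$ equivariant cohomology ring of an action of a compact Lie group can be recovered from elementary abelian $\ell$-subgroups, up to a kernel and a cokernel killed by a fixed power of $F\colon a\mapsto a^\ell$. Illusie and Zheng [IZ] carried this over to étale cohomology and introduced coefficients. For an Artin stack $\mathcal X$ of finite presentation over an algebraically closed field and a commutative ring $K$ in $D_c^+(\mathcal X,\mathbb F_\ell)$, they define a homomorphism
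$$a_{\mathcal X,K}\colon H^*(\mathcal X,K)\to R^*(\mathcal X,K),$$
whose target consists of compatible families of classes on the $\ell$-elementary points $BA\to\mathcal X$. Their structure theorem [IZ, Theorem 8.3 (b)] says that it is a uniform $F$-isomorphism when $\mathcal X$ is a global quotient or a Deligne–Mumford stack with finite inertia. They ask what happens for other stacks [IZ, Remark 8.4 (d)].

Here we treat all higher Artin stacks. With the definition of $R^*$ given in Construction 1.2, our main result (Theorem 4.1) is that $a_{\mathcal X,K}$ is an $F$-isomorphism for every Artin $n$-stack strongly of finite presentation, with no condition on $n$, on the stabilizers or on the diagonal. We also find the exact range in which it is uniform. It is uniform for $n\le1$, with exponents independent of $K$, which recovers [IZ, Theorem 8.3 (b)]. For $n=2$, uniformity can fail even for $K=\mathbb F_\ell$.

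The proofs in [Q] and [IZ] use noetherian cohomology rings and a bound on the ranks of the groups $A$ that matter. Neither is available for $n\ge2$. We work instead up a Postnikov tower, and then descend classes along each principal fibration, keeping track of the elementary points at which they have the required value. The descent rests on a comparison of growth rates. In degrees $\le m$, only a number of steps polynomial in $\log m$ is needed (Proposition 5.2). On the other hand, the $\ell^{j^2}$-th power of an invariant class passes $2^j$ steps (Proposition 3.6). The outcome is a structure theorem for local systems on certain Postnikov pieces (Theorem 4.2). We pass from it to stacks by using equivariant charts of bounded dimension.

For $K=\mathbb F_\ell$, Theorem 4.2 follows from the work of Lannes [La] and of Henn, Lannes and Schwartz [HLS]. We use their theory, but it does not apply directly to general $K$, because $H^*(X,K)$ is then not an unstable algebra. We also use the theorem of [IZ] for $BG$, Deligne's approximation of a group by torsion subgroups [IZ, proof of Theorem 4.6], and Toën's stratification by gerbes [To]. The formalism of Section 3 is modelled on descendable algebras [Ma] and on the vanishing curves of [DHS]. Related results for spaces with noetherian cohomology are in [BCHV]. We do not study finite generation, which fails for $\mathrm K(\mathbb Z/\ell,2)$; see [Na] for recent results on it for $1$-stacks and $\mathbb Q_\ell$-coefficients.

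Part I contains the tools: points of higher stacks (Section 1), the consequences of [La] and [HLS] that we need (Section 2), and descent of powers (Section 3). In Part II, the structure theorems are stated in Section 4. They are proved for spaces in Sections 5 and 6, and for stacks in Section 7. Section 8 gives the counterexample to uniformity.

### Conventions

We write $\mathbb F=\mathbb F_\ell$, $\mathbf 1$ for the constant sheaf $\mathbb F$, and $H^*(-)=H^*(-,\mathbb F)$. The letters $A,A'$ denote elementary abelian $\ell$-groups, and $q$ denotes a power of $\ell$. Derived categories are $\infty$-categories and functors are derived. We often omit pullbacks from the notation.

A *ring* is a monoid in the homotopy category, as in [IZ, Definition 3.3], so no coherence is required. An *algebra* is an $E_1$-algebra. Cohomology classes are homogeneous. A homomorphism of graded commutative rings is an *$F$-isomorphism* if every class in its kernel is nilpotent and every class in its target has some $q$-th power in the image. The second condition need only be checked in even degrees.

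# Part I. Preliminaries

## 1. Points of higher Artin stacks

Let $k$ be a field in which $\ell$ is invertible.

**Notation 1.1.** By a *stack* we mean an Artin $n$-stack over $k$, for some $n$, that is strongly of finite presentation [To, §2.1]. Thus it has a smooth atlas of finite type and its iterated diagonals are quasi-compact. For $n=1$ these are the Artin stacks of finite presentation. Stacks are closed under finite limits.

Let $D(\mathcal X)$ be the derived category of cartesian $\mathbb F$-sheaves [LZ]. On $D^+$, direct images are computed by smooth hypercoverings by schemes of finite type, and only finitely many terms matter in a given degree. Hence the following facts carry over from schemes. Direct images preserve $D^+_c$, commute with smooth base change, and satisfy generic base change in each degree [De]. Cohomology is invariant under universal homeomorphisms, and turns limits along affine transition maps into colimits.

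**Construction 1.2.** Put $\mathcal X^A=\underline{\mathrm{Map}}(BA,\mathcal X)$. Since $\mathcal X$ is truncated, $BA$ may be replaced by a finite skeleton, so $\mathcal X^A$ is a stack. An *$\ell$-elementary point* of $\mathcal X$ is a geometric point of some $\mathcal X^A$.

Let $K\in D^+_c(\mathcal X)$. Using the evaluation and the projection from $\mathcal X^A\times BA$, put
$$\mathcal H^i_A(K)=R^i\mathrm{pr}_*\mathrm{ev}^*K.$$
This is a constructible sheaf on $\mathcal X^A$ with stalk $H^i(BA,x^*K)$ at $x$. It is locally constant if the cohomology sheaves of $K$ are so in degrees $\le i$.

We define $R^i(\mathcal X,K)$ as the group of families $y$ of global sections of the sheaves $\mathcal H^i_A(K)$, one for each $A$, such that
$$y_{x\circ B\varphi}=\varphi^*y_x$$
for all points $x$ of $\mathcal X^A$ and all homomorphisms $\varphi\colon A'\to A$. Restriction gives
$$a_{\mathcal X,K}\colon H^*(\mathcal X,K)\to R^*(\mathcal X,K).$$
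If $k$ is algebraically closed, $y$ is determined by its values at $k$-points.

**Lemma 1.3.** *Let $S$ be a strictly local scheme with an action of $A$ that is trivial on the closed point $s$, and let $[S/A]\to\mathcal X$ be a morphism. For $y\in R^i(\mathcal X,K)$, let $\hat y\in H^i([S/A],K)\simeq H^i(BA,K_s)$ correspond to $y_s$. Then, for every subgroup $A'\subset A$ and every geometric point $t$ of $S^{A'}$, the restriction of $\hat y$ to $t\times BA'$ is $y_t$.*

*Proof.* Both $\hat y$ and $y$ define sections of the pullback of $\mathcal H^i_{A'}(K)$ to the strictly local scheme $S^{A'}$. These sections agree at $s$. ∎

**Remark 1.4.** Let $k$ be algebraically closed and let $\mathcal X$ be a $1$-stack. In [IZ], $R^*$ is the limit of the groups $H^*([S/A],K)$ over *representable* morphisms $[S/A]\to\mathcal X$. The two definitions give the same kernel for $a_{\mathcal X,K}$.

(a) They agree if $\mathcal X$ has separated inertia. Lemma 1.3 gives a map from our group to theirs. Conversely, the kernel of $A\to\mathrm{Aut}(x)$ is locally constant on $\mathcal X^A$: the condition that $a\in A$ map to $1$ is closed by separatedness, and open because $\ell$ is invertible. So an element of their limit defines, by inflation and [IZ, Proposition 7.13], a section of each $\mathcal H^i_A(K)$. This gives the inverse.

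(b) In general the non-representable points cannot be left out. Let $G\to\mathbb A^1$ be the étale quotient of the constant group $\mathbb Z/\ell$ with fibre $G_0=\mathbb Z/\ell$ at $0$ and trivial fibres elsewhere. Pulling back to $\mathbb A^1\times B(\mathbb Z/\ell)$ shows that $H^{>0}(BG)$ restricts to zero on $BG_0$. But every class in $H^{>0}(BG_0)$, extended by zero on the points with $A=0$, is a compatible family on the representable points.

The first step of the next proof adapts a construction from [LMB, Chapitre 6].

**Proposition 1.5.** *Let $k$ be algebraically closed, and let $U\to\mathcal X$ be a smooth atlas with $U$ closed in $\mathbb A^c$. For every $A$ and every $x\in\mathcal X^A(k)$, there are an affine $A$-scheme $W$ of finite type and of dimension $\le c$, a point $w\in W^A(k)$, and a smooth morphism $[W/A]\to\mathcal X$ inducing $x$ at $w$.*

*Proof.* We first ignore the dimension. Let $\mathcal Y$ be an $m$-geometric stack, $m\ge0$, with an action of $A$ and a fixed $k$-point. Choose a smooth affine atlas $U'\to\mathcal Y$ and put
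$$\mathcal Y'=\mathcal Y\times_{\prod_A\mathcal Y}\textstyle\prod_AU'.$$
The products are coinduced objects, with fixed point stacks $\mathcal Y$ and $U'$. So the fixed point lifts along the smooth equivariant map $\mathcal Y'\to\mathcal Y$. As a fibre product of affine schemes over $\mathcal Y$, the stack $\mathcal Y'$ is $(m-1)$-geometric. Starting from $(\mathcal X,x)$ with the trivial action and iterating, we reach an affine $(W,w)$.

Choose $u\in U(k)$ over the image of $w$, and a scheme $V$ smooth over $W\times_{\mathcal X}U$ with a point $p$ over $(w,u)$. Let $N\subset T_wW$ consist of the vectors that induce a trivial deformation in $\mathcal X$. It is $A$-stable, and it is the image of $T_pV_u$, where $V_u$ is the fibre over $u$. By Maschke's theorem there is an equivariant map $\phi$ from $W$ to the affine space $N$ with $\phi(w)=0$ and $d\phi|_N=\mathrm{id}$.

The map $V\to U\times N$ is smooth at $p$. Hence $W'=\phi^{-1}(0)$ is smooth over $\mathcal X$ at $w$. Moreover,
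$$\dim T_wW'=\dim T_wW/N\le\dim T_pV/T_pV_u=\dim T_uU\le c.$$
Replace $W$ by a small $A$-stable affine neighbourhood of $w$ in $W'$. ∎

By a *gerbe* over an algebraically closed field we mean a stack whose fppf sheaf $\pi_0$ is a point, whose other homotopy sheaves are algebraic groups, and whose Postnikov truncations are stacks.

**Proposition 1.6** (Toën [To, §§2.2–2.3]). *Every reduced stack has a dense open substack that is a finite disjoint union of stacks $\mathcal U$ with the following properties: the sheaf $T=\pi_0(\mathcal U)$ is an integral affine scheme, the map $\mathcal U\to T$ is smooth, and its geometric fibres are gerbes.*

## 2. Sieves on spaces

**Definition 2.1.** A space $X$ is *admissible* if it is connected, has finitely many nonzero homotopy groups, $\pi_1X$ is a finite $\ell$-group, and multiplication by $\ell$ has finite kernel and cokernel on $\pi_iX$ for $i\ge2$.

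For such $X$, the groups $H^i(X)$ and the sets $X(A)=[BA,X]$ are finite, by induction on the Postnikov tower. Let $D(X)=\mathrm{Fun}(X,D(\mathbb F))$. Let $D_c^+(X)$ consist of the bounded below objects whose stalks have finite-dimensional cohomology in each degree. We define $R^*(X,K)$ and $a_{X,K}$ as in Construction 1.2, using the spaces $\mathrm{Map}(BA,X)$.

A *sieve* $Z$ on $X$ is a family of nonempty subsets $Z(A)\subset X(A)$ stable under composition with homomorphisms $A'\to A$. Let $I(Z)\subset H^{>0}(X)$ be the ideal of classes vanishing at all points of $Z$. The perfection of the ring $(H^*(X)/I(Z))^{\mathrm{even}}$, that is, its colimit under Frobenius, is graded by $\mathbb Z[1/\ell]$. We write $H_Z$ for its part in even integral degrees.

**Lemma 2.2.** *For $X$ admissible, $X(A)$ is the set of homomorphisms of unstable algebras $H^*(X)\to H^*(BA)$.*

*Proof.* Since $H^*(X)$ is finite in each degree, this set is $[BA,\hat X]$, where $\hat X$ is the $\ell$-completion [La, Théorème 3.1.1]. By the fibre lemma [BK, II.5.1], the fibre of $X\to\hat X$ is the fibre of the completion map of the universal cover. It is therefore connected, with abelian uniquely $\ell$-divisible homotopy groups. Obstruction theory gives $[BA,X]=[BA,\hat X]$. ∎

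For an unstable module $M$, let $\tau M$ be the functor $A\mapsto(T_AM)^0$, where $T_A$ is Lannes' functor. The dual of $\tau M(A)$ is the space of maps of unstable modules $M\to H^*(BA)$. We recall three facts from [La] and [HLS]; see also [Sc, Chapters 3 and 5].

1. The functor $\tau$ is exact. If $\tau M=0$, then every element of even degree of $M$ is killed by an iterate of the top Steenrod power.
2. Every subfunctor of $\tau M$ is $\tau M'$ for some submodule $M'\subset M$.
3. If an unstable algebra $H$ has finitely many homomorphisms of unstable algebras to $H^*(BA)$, then $\tau H(A)$ is the ring of $\mathbb F$-valued functions on this finite set.

**Proposition 2.3.** *Let $X$ and $Y$ be admissible, and let $Z$ be a sieve on $X$.*

*(a) The zero set of $I(Z)$ is $Z$. If $J$ is any Steenrod-stable ideal with zero set $Z$, then every class in $I(Z)$ is nilpotent modulo $J$.*

*(b) Let $Z'$ be a sieve on $X\times Y$ with image $Z$. Let $Z'_p$ be the sieve on $X\times Y^{p+1}$ of points whose $p+1$ projections lie in $Z'$. Then the Čech complex*
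$$0\to H_Z\to H_{Z'_0}\to H_{Z'_1}\to\cdots$$
*is exact.*

*Proof.* By Lemma 2.2 and (3), $\tau H^*(X)(A)=\mathbb F^{X(A)}$. By (2), the functions vanishing on $Z$ form $\tau M'$ for a submodule $M'\subset H^*(X)$. The zero set of $M'$ is exactly $Z$. So $M'\subset I(Z)$, and $Z$ is the zero set of $I(Z)$.

By (3), $\tau$ now carries both $H^*(X)/J$ and $H^*(X)/I(Z)$ to $A\mapsto\mathbb F^{Z(A)}$. Thus $\tau(I(Z)/J)=0$, and (1) gives (a).

For (b), consider the Čech complex of the rings $H^*/I$. The functor $\tau$ carries it to the Čech complex of functions for the surjection $Z'(A)\to Z(A)$, which is exact. By (1), its cohomology in even degrees vanishes in the colimit under Frobenius. ∎

## 3. Descent of powers

**Definition 3.1.** Consider a presentable stable symmetric monoidal $\mathbb F$-linear category. A *pointed object* is an object $Q$ with a map $1\colon\mathbf 1\to Q$. It is a *weak ring* if $1\otimes\mathrm{id}\colon Q\to Q\otimes Q$ has a retraction. Tensor products of weak rings are weak rings. If $Q$ is a dualizable weak ring, there are pointed maps $Q\to\mathcal End(Q)\to Q$.

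Let $C$ be an algebra and let $\xi\colon I_C\to\mathbf 1$ be the fibre of its unit. An object $M$ has *$C$-level* $\le s$ if $\xi^{\otimes s}\otimes\mathrm{id}_M=0$.

A $C$-module has level $\le1$. The condition of having level $\le s$ is preserved by shifts, direct sums, retracts and tensoring with any object. Levels are subadditive in exact triangles. If a pointed object $Q$ has level $\le s$, there is a pointed map $\mathrm{cone}(\xi^{\otimes s})\to Q$.

For a graded endomorphism $h$ of $\mathbf 1$, we write $\mathbf 1/h$ for its cone, a pointed object.

**Lemma 3.2.** *If $h$ has even degree, then $h^\ell$ acts by zero on $\mathbf 1/h^\ell$. Consequently $\mathbf 1/h^\ell$ is a weak ring.*

*Proof.* Let the free associative algebra $\mathbb F[t]$ act on $\mathbf 1$ through $h$. Then $\mathbf 1/h^\ell=\mathbf 1\otimes_{\mathbb F[t]}\mathbb F[t]/t^\ell$ carries an endomorphism $t$ that commutes with $h$ and satisfies $t^\ell=0$. The difference $h-t$ is an endomorphism of the triangle defining $\mathbf 1/h^\ell$, and it vanishes on the other two terms. So $(h-t)^2=0$, and $h^\ell=t^\ell+(h-t)^\ell=0$. ∎

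In the rest of this section, $X$ is admissible and $Z$ is a sieve on $X$.

**Definition 3.3.** A *Koszul complex along $Z$* is a pointed object
$$\mathrm{Kos}(h_1,\dots,h_r)=\bigotimes_{i=1}^r\mathbf 1/h_i^\ell,$$
where $r\ge 0$ and the $h_i\in I(Z)$ have positive even degrees.

It is a dualizable weak ring in $D^{\ge0}(X)$. Its pullback to any point of $Z$ admits a pointed map to $\mathbf 1$.

**Remark 3.4.** Let $Q=\mathrm{Kos}(h_1,\dots,h_r)$, and suppose that every $h_i$ acts nilpotently on $M$. Then $M$ is a retract of $M\otimes\bigotimes_i\mathbf 1/h_i^{\ell N}$ for large $N$. So it lies in the thick subcategory generated by $M\otimes Q$. In particular, it has finite $\mathcal End(Q)$-level.

**Definition 3.5.** Let $K$ be a ring in $D^+_c(X)$ and let $Q$ be a pointed object.

A class $u\in H^*(X,K)$ is *nilpotent on $Q$* if $u^N\otimes1=0$ in $H^*(X,K\otimes Q)$ for some $N$.

A class $y\in R^*(X,K)$ of even degree is *realized on $Q$ along $Z$* if there are $q$ and $w\in H^*(X,K\otimes Q)$ such that $x^*w=y_x^q\otimes1$ for all $x$ in $Z$. We call $w$ *invariant* if $w\otimes1=1\otimes w$ in $H^*(X,K\otimes Q\otimes Q)$. Nilpotence and realizability are both preserved by pointed maps.

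A class $\mathcal Q$ of pointed objects is *within reach* of an algebra $C$ if there is a constant $c$ with the following property. For every $m\ge3$ there are pointed maps
$$Q\leftarrow Q'\to Q''$$
such that $Q\in\mathcal Q$, the cone of $Q'\to Q''$ lies in $D^{>m}$, and $Q''$ has $C$-level at most $c(\log m)^c$. This holds in particular if some member of $\mathcal Q$ has finite $C$-level.

**Proposition 3.6.** *Suppose that $\mathcal Q$ is within reach of $C$.*

*(a) If $u$ is nilpotent on $C$, then it is nilpotent on some member of $\mathcal Q$.*

*(b) If $K$ is commutative and $y$ is realized on $C$ along $Z$ by an invariant class, then $y$ is realized along $Z$ on some member of $\mathcal Q$.*

*Proof.* Say $K\in D^{\ge-b}$. The map $H^i(-,K\otimes Q')\to H^i(-,K\otimes Q'')$ is bijective for $i\le m-b$, both on $X$ and at each point.

(a) We may assume that $u\otimes1=0$ on $C$. Then $u^s$ comes from $K\otimes I_C^{\otimes s}$, so it vanishes on every pointed object of level $\le s$. Take $m$ linear in $s$ with $m\ge s\deg u+b$, and take $s$ so large that $c(\log m)^c\le s$. Then $u^s$ vanishes on $Q''$, hence on $Q'$ and on $Q$.

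(b) Define algebras by
$$C_0=C,\qquad C_{j+1}=C_j\times_{C_j\otimes C_j}C_j.$$
As a pointed object, $C_j$ is the cone of $\xi^{\otimes2^j}$. It has $2^j$ projections to $C$.

For any ring $L$, the kernel of $H^*(L\otimes C_{j+1})\to H^*(L\otimes C_j)^2$ has square zero. Indeed, the action of $C_{j+1}$ on the fibre of the first projection factors through the second projection, so the product of the two fibres maps to zero in $C_{j+1}$. By induction, the joint kernel in $H^*(L\otimes C_j)$ of the $2^j$ projections has vanishing $2^j$-th power.

Replacing $y$ by a power, let $w$ be invariant with $x^*w=y_x\otimes1$ on $Z$. Put $q_j=\ell^{j(j-1)}$. We construct classes $w_j\in H^*(X,K\otimes C_j)$ all of whose projections equal $w^{q_j}$, starting from $w_0=w$.

The difference $w_j\otimes1-1\otimes w_j$ vanishes under all projections $C_j\otimes C_j\to C\otimes C$. Applying the previous paragraph to each factor shows that its $4^j$-th power is zero. Its two terms commute, since $K$ is commutative. So $w_j^{\ell^{2j}}$ is invariant, and the Mayer–Vietoris sequence provides $w_{j+1}$.

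For $x$ in $Z$, the class $x^*w_j-y_x^{q_j}\otimes1$ lies in the joint kernel of the projections. Hence
$$x^*w_j^{\ell^j}=y_x^{\ell^{j^2}}\otimes1 .$$
Take $m=\ell^{j^2}|\deg y|+|b|+3$. Then $c(\log m)^c=O(j^{2c})$, which is at most $2^j$ for large $j$. For such $j$ there is a pointed map $C_j\to Q''$. The image of $w_j^{\ell^j}$ lifts uniquely to $Q'$. It realizes $y$ there, hence on $Q$. ∎

# Part II. Main results

## 4. The structure theorems

**Theorem 4.1.** *Let $k$ be a field of characteristic $\neq\ell$ with $\mathrm{cd}_\ell(k)<\infty$. Let $\mathcal X$ be an Artin $n$-stack strongly of finite presentation over $k$, and let $K$ be a ring in $D^+_c(\mathcal X,\mathbb F_\ell)$.*

*(a) Every class in the kernel of $a_{\mathcal X,K}$ is nilpotent. If $K$ is commutative, then $a_{\mathcal X,K}$ is an $F$-isomorphism.*

*(b) If $n\le1$, there is an integer $N$, depending only on $\mathcal X$, such that $(\operatorname{Ker}a_{\mathcal X,K})^N=0$ and, for $K$ commutative, the image of $a_{\mathcal X,K}$ contains all $\ell^N$-th powers.*

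*(c) For every $\ell$ and every algebraically closed $k$, both assertions of (b) fail for some $2$-stack, even if $N$ may depend on $K$. The second one fails for $K=\mathbb F_\ell$.*

Rings without unit, called pseudo-rings in [IZ], are covered by adjoining a unit. Some condition on $k$ is needed, as is shown by $\mathcal X=\operatorname{Spec}\mathbb R$ and $\ell=2$. We do not know whether the kernel of $a_{\mathcal X,\mathbb F_\ell}$ is always killed by a fixed power of $F$ when $n\ge 2$.

Part (a) will be deduced from its topological counterpart.

**Theorem 4.2.** *Let $X$ be an admissible space and let $K$ be a ring in $D^+_c(X)$. Every class in the kernel of $a_{X,K}$ is nilpotent. If $K$ is commutative, then $a_{X,K}$ is an $F$-isomorphism.*

## 5. Principal fibrations

**Definition 5.1.** Let $X$ be admissible and let $f\colon Y\to X$ be the principal fibration defined by a class $\kappa\in H^{j+1}(X)$, $j\ge1$. Its fibre is $\Pi=\mathrm K(\mathbb F,j)$. Let $Z'$ be a sieve on $Y$ and let $Z$ be its image. We call $f\colon(Y,Z')\to(X,Z)$ *basic* if one of the following holds:

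- (I) $Z'=f^{-1}Z$;
- (II) $f$ is the projection $X\times\Pi\to X$.

A *quasi-Koszul complex along $Z$* is a dualizable weak ring such that the thick subcategory it generates contains a Koszul complex along $Z$.

The space $Y$ is admissible. Since $\Pi$ has finitely many cells in each dimension, $f_*$ preserves $D^+_c$ and satisfies the projection and Künneth formulas there.

**Proposition 5.2.** *Let $f\colon(Y,Z')\to(X,Z)$ be basic, let $Q=\mathrm{Kos}(g_1,\dots,g_r)$ be a Koszul complex along $Z'$, and put $C=f_*\mathcal End(Q)$. Then the class of quasi-Koszul complexes along $Z$ is within reach of $C$.*

In both cases we use the following consequence of Remark 3.4:

$(*)$ If all $g_i$ act nilpotently on $M\in D(Y)$, then $f_*M$ has finite $C$-level.

*Proof in case (I).* By Proposition 2.3 (a), the $g_i$ are nilpotent modulo the ideal generated by $f^*I(Z)$. So they act nilpotently on $f^*Q_0$ for some Koszul complex $Q_0$ along $Z$. By $(*)$, the object $Q_0\otimes f_*\mathbf 1$ has finite level, say $s_0$.

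We next write $f_*\mathbf 1$ as a tensor product. Let $\iota\in H^j(\Pi)$ be the fundamental class. Let $\theta_i$ run through the admissible Steenrod monomials of excess $\le j$, and put $d_i=\deg\theta_i\iota$. By the theorem of Cartan and Serre, the monomials in the $\theta_i\iota$ form a basis of $H^*(\Pi)$ when the exponents are restricted to be $\le1$ for $d_i$ odd and $\le\ell-1$ for $d_i$ even.

An admissible monomial of degree $\le m$ has length $O(\log m)$, and it is determined by the distribution of its excess among its entries. So the number $r(m)$ of indices with $d_i\le m$ is $O((\log m)^j)$.

Every point of $Z$ lifts to $Y$, so the classes $a_i=\theta_i\kappa$ lie in $I(Z)$. The nullhomotopy of $f^*\kappa$ gives pointed maps $E_i=\mathbf 1/a_i\to f_*\mathbf 1$. On stalks, the second generator of $E_i$ goes to $\pm\theta_i\iota$. Put
$$J_i=\begin{cases}E_i&\text{if $\ell=2$ or $d_i$ is odd,}\\ \mathrm{Sym}^{\ell-1}E_i&\text{otherwise.}\end{cases}$$
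The symmetric power is a direct summand of $E_i^{\otimes(\ell-1)}$. Multiplication defines a map
$$\bigotimes_iJ_i\to f_*\mathbf 1,$$
whose source is the colimit of the finite tensor products. It is an isomorphism, as one sees on stalks.

We claim that for each $i$ there is a class $b_i\in I(Z)$ of positive even degree such that $\mathbf 1/b_i$ is an extension of two shifts of $J_i$. If $J_i=E_i$, take $b_i=a_i^2$. Otherwise the composite $E_i\to\mathbf 1[-d_i]\to E_i[-d_i]$, acting as a derivation, induces $\partial\colon J_i\to J_i[-d_i]$. On stalks this is $d/dt$ on the polynomials in $t$ of degree $<\ell$. So the fibre of $\partial$ has cohomology $\mathbb F$ in degrees $0$ and $\ell d_i+1$, and nowhere else. It is therefore $\mathbf 1/b_i$ for a class $b_i$ of degree $\ell d_i+2$. At a point of $Z$, the extension $E_i$ splits and $\partial$ is constant, so $b_i$ vanishes. This proves the claim.

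Let $Q_m$ be the Koszul complex on the $b_i$ with $d_i\le m$, and put $J_{>m}=\bigotimes_{d_i>m}J_i$. Each $\mathbf 1/b_i^\ell$ has a filtration of length $2\ell$ with shifts of $J_i$ as quotients. The tensor product filtration of $Q_m\otimes J_{>m}$ thus has length at most $2\ell r(m)+1$, and its quotients are sums of shifts of $f_*\mathbf 1$. Hence the target of
$$Q_0\otimes Q_m\to Q_0\otimes Q_m\otimes J_{>m}$$
has level at most $(2\ell r(m)+1)s_0$. The source is a Koszul complex along $Z$, and the cone lies in $D^{>m}$. ∎

For case (II) we need a way to carry commutative algebra over to $D(X)$.

**Construction 5.3.** Let $P=\mathbb F[x_1,\dots,x_e]$ be graded with generators of positive even degrees, and let $\gamma\mapsto\bar\gamma$ be a graded homomorphism $P\to H^*(X)$. View $P$ as a commutative dg algebra. In the category of $\mathbf 1\otimes P$-modules in $D(X)$, form
$$\Delta_P=\bigotimes_i\mathrm{cone}\bigl((\bar x_i-x_i)^\ell\bigr).$$
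For a dg $P$-module $M$, in particular for a totalized complex of graded modules, put $\Phi_P(M)=\Delta_P\otimes_PM\in D(X)$. This functor is exact and preserves sums. It has three further properties.

1. $\Phi_P(P)$ is a finite sum of objects $\mathbf 1[-d]$, $d\ge0$, one of which is $\mathbf 1$. The monomials with all exponents $<\ell$ give a basis.
2. For $\gamma\in P$, the actions of $\gamma^\ell$ and $\bar\gamma^\ell$ on $\Phi_P(M)$ agree. This follows from Lemma 3.2.
3. If $N$ is an evenly graded commutative $P$-algebra, then $\Phi_P(N)$ is a weak ring. By Lemma 3.2 it is one over $\mathbf 1\otimes N$, and a retraction over $\mathbf 1\otimes N$ induces one over $\mathbf 1$.

*Proof of Proposition 5.2 in case (II).* Each $g_i^\ell$ is a sum of terms $\alpha^\ell\otimes\beta^\ell$, with $\alpha\in H^*(X)$ and $\beta$ a monomial in the polynomial generators of $H^*(\Pi)$. So we can choose $P\to H^*(X)$ as in Construction 5.3, finitely many variables $t$ mapping to $\ell$-th powers of distinct polynomial generators of $H^*(\Pi)$, and elements $\gamma_i\in P[t]$ with $\bar\gamma_i=g_i^\ell$. Put
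$$\Lambda=P[t]/(\gamma_1,\dots,\gamma_r).$$

*Step 1. The object $\Phi_P(\Lambda)$ has finite $C$-level.* By property (2), the $g_i$ act nilpotently on $\Phi_{P[t]}(\Lambda)\in D(Y)$. So $f_*\Phi_{P[t]}(\Lambda)$ has finite level by $(*)$. Since $\Lambda$ is a perfect $P[t]$-module,
$$f_*\Phi_{P[t]}(\Lambda)=\bigl(\Delta_P\otimes R\Gamma(\Pi,\Delta_{\mathbb F[t]})\bigr)\otimes_{P[t]}\Lambda.$$
The cohomology of $R\Gamma(\Pi,\Delta_{\mathbb F[t]})$ is $H^*(\Pi)[t]/(t_\nu^\ell-\bar t_\nu^{\,\ell})_\nu$. This is a free $\mathbb F[t]$-module with a generator in degree $0$. So $\mathbb F[t]$ is a retract of that dg module, and $\Phi_P(\Lambda)$ is a retract of $f_*\Phi_{P[t]}(\Lambda)$.

*Step 2. Passage to a finitely generated subring of $H_Z$.* Proposition 2.3 (b) resolves the graded $P$-module $H_Z$ by the $H_{Z'_p}$. These are $\Lambda$-modules through the first projection. Since $P$ has finite global dimension, $H_Z$ is a retract, in the derived category of graded $P$-modules, of a long enough stupid truncation of this resolution. So $H_Z$ has finite $\Lambda$-level. For some $s$ we obtain a pointed map
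$$\Theta:=\mathrm{cone}(I_\Lambda^{\otimes s}\to P)\to H_Z,$$
where $I_\Lambda$ is the fibre of $P\to\Lambda$.

Each $I_\Lambda^{\otimes i}$, and therefore $\Theta$, is represented by a bounded complex of graded free $P$-modules whose generators have nonnegative degrees, with finitely many in each degree. Since $\Theta$ is an iterated extension of the $\Lambda\otimes_PI_\Lambda^{\otimes i}$ for $i<s$, it is a finite iterated extension of sums of shifts of $\Lambda$. By Step 1, $\Phi_P(\Theta)$ has finite $C$-level.

Given $m$, let $\Theta'\subset\Theta$ be the subcomplex spanned by the generators of degree below a large bound. By property (1), the cone of $\Phi_P(\Theta')\to\Phi_P(\Theta)$ lies in $D^{>m}$. As $\Theta'$ has finite rank, the map $\Theta'\to H_Z$ factors through a finitely generated graded $P$-subalgebra $N\subset H_Z$. It remains to find a pointed map from $\Phi_P(N)$ to a quasi-Koszul complex.

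*Step 3. Construction of the quasi-Koszul complex.* Each generator of $N$ has a power that comes from $H^{\mathrm{even}}(X)$. Adding variables for these powers, we extend $P\to H^*(X)$ to a polynomial ring $P'$ over which $N$ is finite. There is a pointed map $\Phi_P(N)\to\Phi_{P'}(N)$. Its target is a dualizable weak ring, by properties (1) and (3).

Choose homogeneous $h_1,\dots,h_p\in P'$ that cut out the support of $N$ and satisfy $\bar h_i\in I(Z)$. Suitable powers of generators of $\operatorname{Ker}(P'\to N)$ will do. We apply the theorem of Hopkins and Neeman in the form given in [CI, Theorem 3.2]: over an evenly graded commutative noetherian ring, a perfect dg module lies in the thick subcategory generated by any perfect dg module whose support contains its own. Thus the Koszul dg module on the $h_i^\ell$ lies in the thick subcategory generated by $N$.

By property (2), its image under $\Phi_{P'}$ is $\Phi_{P'}(P')\otimes\mathrm{Kos}(\bar h_1,\dots,\bar h_p)$. By property (1), this has $\mathrm{Kos}(\bar h_1,\dots,\bar h_p)$ as a retract. So $\Phi_{P'}(N)$ is quasi-Koszul along $Z$. ∎

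## 6. Proof of the structure theorem for spaces

By a *pair* we mean an admissible space with a sieve.

**Lemma 6.1.** *Let $X$ be admissible. Let $\mathsf P$ be a property of pairs over $X$ that is stable under pullback along maps of pairs and descends along basic maps. Let $Y\to X$ be a map whose fibre is connected and has finitely many nonzero homotopy groups, all finite $\ell$-groups. Let $Z'$ be a sieve on $Y$ with image $Z$. If $(Y,Z')$ has $\mathsf P$, then so does $(X,Z)$.*

*Proof.* The finite $\ell$-group $\pi_1Y$ acts nilpotently on the homotopy groups of the fibre. So the map is a composite of principal fibrations with fibres $\mathrm K(\mathbb F,j)$, $j\ge1$. We may assume that it is one such fibration $f$. Then $Y\times_XY\simeq Y\times\Pi$, and both maps in
$$(Y\times_XY,\ p_2^{-1}Z')\xrightarrow{p_1}(Y,f^{-1}Z)\xrightarrow{f}(X,Z)$$
are basic. The first pair has $\mathsf P$ by pullback along $p_2$. ∎

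**Proposition 6.2.** *Let $(X,Z)$ be a pair and let $K$ be a ring in $D_c^+(X)$. If $u\in H^d(X,K)$ vanishes at all points of $Z$, then it is nilpotent on some Koszul complex along $Z$.*

*Proof.* The conclusion is stable under pullback. Let us check that it descends along a basic map $f$. If $u$ is nilpotent on a Koszul complex $Q$ along $Z'$, then it is nilpotent on $f_*\mathcal End(Q)$. By Propositions 5.2 and 3.6 (a), it is nilpotent on a quasi-Koszul complex $Q'$ along $Z$, hence on $\mathcal End(Q')$. Some Koszul complex along $Z$ has finite $\mathcal End(Q')$-level, so we conclude by Proposition 3.6 (a).

Since $Z$ contains the point with $A=0$, the class $u\in H^d(X,\tau^{\le d}K)$ lifts to a class $u'$ with coefficients in $\tau^{\le d-1}K$. The class $u'\otimes u'\otimes u$ has degree $3d$, has coefficients in a bounded complex in $D_c^{\le3d-2}$, maps to $u^3$, and vanishes on $Z$. Let $Y\to X$ be the fibrewise space of its nullhomotopies. The fibre is as in Lemma 6.1, every point of $Z$ lifts to $Y$, and $u^3=0$ on $Y$. Apply Lemma 6.1 to the preimage of $Z$. ∎

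**Lemma 6.3.** *Let $K$ be commutative and let $y\in R^*(X,K)$ have even degree. Let $f\colon(Y,Z')\to(X,Z)$ be a basic map and $Q$ a Koszul complex along $Z'$, or let $f$ be the identity and $Q$ any dualizable weak ring. Suppose that $y$ is realized on $Q$ along $Z'$. Then, for some Koszul complex $Q_1$ along $Z'$, it is realized along $Z$ on $C=f_*\mathcal End(Q\otimes Q_1)$ by an invariant class.*

*Proof.* Let $w$ realize $y$ on $E=\mathcal End(Q)$. On $Y\times_XY$ consider
$$\delta=p_1^*w\otimes1-1\otimes p_2^*w,$$
with coefficients in the ring $K\otimes p_1^*E\otimes p_2^*E$. It vanishes on $Z_2=p_1^{-1}Z'\cap p_2^{-1}Z'$. By Proposition 6.2 it is nilpotent on a Koszul complex $Q_2$ along $Z_2$.

By Proposition 2.3 (a), the classes defining $Q_2$ are nilpotent modulo the ideal generated by $p_1^*I(Z')$ and $p_2^*I(Z')$. So, for a suitable $Q_1$, they act nilpotently on $p_1^*\mathcal End(Q_1)\otimes p_2^*\mathcal End(Q_1)$. By Remark 3.4 and Proposition 3.6 (a), $\delta$ is nilpotent on this object. The two terms of $\delta$ commute. By the Künneth formula, some $w'=w^q$ is therefore invariant in $H^*(X,K\otimes C)$. This completes the proof if $f$ is the identity.

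Otherwise, lift a point $x$ of $Z$ to a point $x'$ of $Z'$. There are pointed maps
$$x^*C\to x'^*\mathcal End(Q\otimes Q_1)\to x'^*(Q\otimes Q_1)\to\mathbf 1.$$
Their composite $\rho$ sends $x^*w'$ to $y_x^{q'}$, with $q'$ independent of $x$. Applying $\mathrm{id}\otimes\rho$ to the equality $w'\otimes1=1\otimes w'$ gives $x^*w'=y_x^{q'}\otimes1$. ∎

*Proof of Theorem 4.2.* Let $Z$ be the sieve of all points of $X$. By Proposition 2.3 (a), the classes in $I(Z)$ are nilpotent. So $\mathbf 1$ has finite $\mathcal End(Q)$-level for every Koszul complex $Q$ along $Z$. The first assertion follows from Propositions 6.2 and 3.6 (a).

Let $K$ be commutative and let $y\in R^d(X,K)$, with $d$ even. Let $\mathsf P$ be the property of a pair over $X$ that $y$ is realized on a Koszul complex along its sieve. It is stable under pullback. It also descends along basic maps. Indeed, Lemma 6.3 and Propositions 5.2 and 3.6 (b) realize $y$ on a quasi-Koszul complex. Lemma 6.3 for the identity and Proposition 3.6 (b) then realize it on a Koszul complex.

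The fibrewise space $\Omega^\infty(K[d])\to X$ carries a tautological class $\iota$ of degree $d$ with coefficients in $K$. The value of $y$ for $A=0$ is a section of its sheaf of components $\mathcal H^dK$. Let $Y\to X$ be the corresponding fibrewise component. Its fibre is as in Lemma 6.1.

Let $Z'$ be the sieve of points of $Y$ at which $\iota$ equals $y$. Each class $y_x$ defines a lift of $x$ to $Z'$, so $Z'$ maps onto $Z$. The pair $(Y,Z')$ has $\mathsf P$, with Koszul complex $\mathbf 1$. By Lemma 6.1, so does $(X,Z)$. A last application of Lemma 6.3 and Proposition 3.6 (b) realizes $y$ on $\mathbf 1$, which is the second assertion. ∎

## 7. Proof of the structure theorem for stacks

We treat gerbes first, then the change of ground field, and finally glue along a stratification.

**Lemma 7.1.** *Let $\mathcal G$ be a gerbe over an algebraically closed field $k$, with $\pi_1\mathcal G$ a finite $\ell$-group. Then Theorem 4.1 (a) holds for $\mathcal G$.*

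*Proof.* The space $X=\mathcal G(k)$ has homotopy groups $(\pi_i\mathcal G)(k)$, so it is admissible. The restriction $R^*(\mathcal G,K)\to R^*(X,K)$ is injective, since $\mathcal G^A(k)=\mathrm{Map}(BA,X)$. By Theorem 4.2, it suffices to show that $H^*(\mathcal G,K)\to H^*(X,K)$ is bijective.

Passing to the universal cover, we may assume $\pi_1\mathcal G=1$, and then $K=\mathbf 1$. The Leray spectral sequences of the Postnikov tower reduce us to $\mathcal G=\mathrm K(G,i)$, with $G$ a commutative algebraic group. The bar spectral sequence and the Künneth formula reduce the comparison further to $BG$. We may take $G$ smooth and connected.

We now use Deligne's approximation. The fibres of $BG[\ell^r]\to BG$ are $G/G[\ell^r]\simeq G$, with multiplication by $\ell$ as transition maps. The group $G$ is an extension of a semi-abelian variety by a unipotent group, so $H^*(G)$ is generated by primitive classes of degree $1$ [IZ, Example 4.10]. The transition maps therefore vanish on $H^{>0}(G)$. It follows that
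$$R\Gamma(BG,\mathbb F)=R\varprojlim_rR\Gamma(BG[\ell^r],\mathbb F).$$
The right side is the cohomology of the discrete group $G(k)[\ell^\infty]$. It equals that of $G(k)$, because the quotient is uniquely $\ell$-divisible. ∎

**Proposition 7.2.** *Theorem 4.1 (a) holds for every gerbe $\mathcal G$ over an algebraically closed field.*

*Proof.* Let $f\colon\mathcal G\to BG$ be the first Postnikov truncation. Let $A_i$ represent the finitely many conjugacy classes of elementary abelian $\ell$-subgroups of $G$, and put $\mathcal G_i=\mathcal G\times_{BG}BA_i$. Lemma 7.1 applies to each $\mathcal G_i$. As $BG$ has a single point, generic base change gives $H^*(BA_i,f_*K)=H^*(\mathcal G_i,K)$.

Apply [IZ, Theorem 6.17 and Lemma 6.20] to the ring $f_*K$ on $BG$. They give the following. The map
$$H^*(\mathcal G,K)\to\prod_iH^*(\mathcal G_i,K)$$
has nilpotent kernel. For $K$ commutative, it is an $F$-isomorphism onto a subring defined by finitely many equations $\phi^*z_j=z_i$, where each $\phi\colon\mathcal G_i\to\mathcal G_j$ is a map over $\mathcal G$.

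The assertion on the kernel follows. Given $y\in R^*(\mathcal G,K)$ of even degree, choose $q$ and classes $z_i$ lifting $y^q|_{\mathcal G_i}$. Each difference $\phi^*z_j-z_i$ lies in $\operatorname{Ker}a_{\mathcal G_i,K}$, so it is nilpotent. After increasing $q$, the $z_i$ therefore come from a class $z\in H^*(\mathcal G,K)$. Every $k$-point of every $\mathcal G^A$ factors through some $\mathcal G_i$, so $a_{\mathcal G,K}(z)=y^q$. ∎

We say that a stack has *exponent* $N$ if the conclusion of Theorem 4.1 (b) holds for it with this $N$.

**Lemma 7.3.** *Let $G$ run through the stabilizers of the geometric points of a $1$-stack. Then the stacks $BG$ have a common exponent.*

*Proof.* We may replace $G$ by $G_{\mathrm{red}}$. Let $L$ be the largest smooth connected affine subgroup of $G$, let $E=G^0/L$, and put $d=\dim E$ and $m=|\pi_0G|$. Spreading out this decomposition from geometric generic points and using noetherian induction, we see that $d$ and $m$ are bounded and that $L$ embeds in a fixed $\mathrm{GL}_r$. The ranks of the subgroups $A\subset G$ are then bounded as well. Fix an integer $i$ exceeding all these ranks and all values of $2d$.

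The proof of [IZ, Theorem 4.6] gives increasing subgroups $G_j\supset L$ with $G/G_j=E/E[m\ell^j]$. It identifies $H^*(BG,K)$ with the image of
$$H^*(BG_{i+2d},K)\to H^*(BG_i,K).$$
By induction of representations from $L$, the reductions of $G_i$ and $G_{i+2d}$ embed in a fixed general linear group. So their classifying stacks have a common exponent, by [IZ, Corollary 10.10 and Proposition 8.7] and Remark 1.4 (a).

It remains to show that $R^*(BG,K)\to R^*(BG_i,K)$ is injective. For this it suffices that every $A\subset G$ fix a point of $G/G_i$. The obstruction lies in $H^1(A,E)$, taken on geometric points, and is $\ell^i$ times the obstruction for $G/G_0$. It vanishes because $|A|$ divides $\ell^i$. ∎

We recall [IZ, Lemma 10.2], which goes back to Quillen. Let $\pi\colon\mathcal Y\to T$ be a map with $\mathrm{cd}_\ell T\le e$, and let $K$ be a ring. Then the kernel of the edge map
$$H^*(\mathcal Y,K)\to H^0(T,R^*\pi_*K)$$
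has vanishing $(e+1)$-th power. For $K$ commutative, its image contains all $\ell^e$-th powers.

**Lemma 7.4.** *Let $\mathrm{cd}_\ell(k)\le e$. If Theorem 4.1 (a) holds for $\mathcal X_{\bar k}$, it holds for $\mathcal X$. If $\mathcal X_{\bar k}$ has exponent $N$, then $\mathcal X$ has an exponent depending only on $N$ and $e$.*

*Proof.* Apply the result just recalled to $\mathcal X\to\operatorname{Spec}k$. This gives the assertions on kernels.

Let $y\in R^*(\mathcal X,K)$, and let $z\in H^*(\mathcal X_{\bar k},K)$ lift $y^q$. The finitely many Galois conjugates of $z$ differ from it by elements of $\operatorname{Ker}a_{\mathcal X_{\bar k},K}$. So some $z^{q'}$ is Galois invariant, and $z^{q'\ell^e}$ comes from $\mathcal X$. Since $R^*(\mathcal X,K)\to R^*(\mathcal X_{\bar k},K)$ is injective, we obtain a lift of $y^{qq'\ell^e}$. In the uniform case we can take $q=q'=\ell^N$. ∎

*Proof of Theorem 4.1 (a) and (b).* By Lemma 7.4 we may assume $k$ algebraically closed. Choose a smooth atlas $U\to\mathcal X$ with $U$ closed in $\mathbb A^c$. We argue by induction on $\dim U$, starting from the empty stack, and we may assume $\mathcal X$ reduced.

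Let $j\colon\mathcal U\to\mathcal X$ be a dense open substack as in Proposition 1.6, with its smooth map to a finite disjoint union $T$ of integral schemes. Let $\eta$ be the union of the generic points of $T$. Their residue fields have $\mathrm{cd}_\ell\le c$. By Proposition 7.2 and Lemma 7.4, (a) holds for $\mathcal U_\eta$. We shall shrink $T$ as needed. The induction hypothesis always applies to the closed complement $i\colon\mathcal Z\to\mathcal X$ of $\mathcal U$.

*Step 1. The kernel.* Let $u\in\operatorname{Ker}a_{\mathcal X,K}$. Some $u^r$ vanishes on $\mathcal U_\eta$, hence on $\mathcal U$ after shrinking. Some $u^s$ vanishes on $\mathcal Z$. These two classes come from $i_*i^!K$ and $j_!j^*K$, whose tensor product is zero. So $u^{r+s}=0$.

*Step 2. Lifting on $\mathcal U$.* Let $K$ be commutative and let $y\in R^d(\mathcal X,K)$, with $d$ even. After replacing $y$ by a power and shrinking $T$, we have a class $z_{\mathcal U}\in H^d(\mathcal U,K)$ that lifts $y$ over $\eta$. We may also assume that the cohomology sheaves of $K|_{\mathcal U}$ are locally constant in degrees $\le d$.

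For each $A$, the difference $a(z_{\mathcal U})-y$ is then a section of a locally constant sheaf on $\mathcal U^A$, and it vanishes over $\eta$. Every connected component of $\mathcal U^A$ meets the fibre over $\eta$. Indeed, take a chart $[W/A]\to\mathcal U$ as in Proposition 1.5 at a $k$-point of the component. Then $W\to T$ is smooth, and so is $W^A\to T$ because $\ell$ is invertible. Thus $z_{\mathcal U}$ lifts $y|_{\mathcal U}$.

*Step 3. Gluing.* After passing to a further power, we also have a lift $z_{\mathcal Z}$ of $y|_{\mathcal Z}$. Let $\delta$ be the difference of the images of $z_{\mathcal Z}$ and $z_{\mathcal U}$ in $H^*(\mathcal Z,K')$, where $K'=i^*j_*j^*K$. We claim that $\delta^{2c+1}$ vanishes at every $x\in\mathcal Z^A(k)$.

Choose a chart $[W/A]\to\mathcal X$ at $x$ with $\dim W\le c$. Let $S$ be the strict localization of $W$ at $w$, and put $M=S\times_{\mathcal X}\mathcal U$. Smooth base change gives
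$$H^*(BA,x^*K')=H^*([M/A],K).$$
Under this identification, $x^*\delta$ is $\hat y-z_{\mathcal U}$, with $\hat y$ as in Lemma 1.3. By that lemma, it vanishes on $t\times BA_t$ for every geometric point $t$ of $M$ with stabilizer $A_t$. So it lies in the kernel of the edge map for $[M/A]\to M/A$. The scheme $M/A$ is a limit, with affine transition maps, of $k$-schemes of finite type and of dimension $\le c$. Hence $\mathrm{cd}_\ell(M/A)\le2c$, and the claim follows.

By the induction hypothesis for $(\mathcal Z,K')$, the class $\delta$ is nilpotent. The triangle
$$K\to j_*j^*K\oplus i_*i^*K\to i_*K'$$
now shows that $z_{\mathcal U}^q$ and $z_{\mathcal Z}^q$ glue for large $q$. The resulting class lifts $y^q$. This proves (a).

*Step 4. Uniformity.* Let $n\le1$. By Lemmas 7.3 and 7.4, the stacks $\mathcal U_\eta$ arising from all closed substacks of $\mathcal X$ have a common exponent. Step 1 applies equally to products of different elements of the kernel. The powers taken in Steps 1–3 depend only on that exponent, on $c$, and on an exponent for $\mathcal Z$. By induction on $r$, the closed substacks whose preimage in $U$ has dimension $\le r$ have a common exponent. Taking $r=\dim U$ gives (b). ∎

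## 8. Failure of uniformity for 2-stacks

**Construction 8.1.** We define a group $A_0$ and a complex $L$ on $BA_0$.

- If $\ell=2$, let $A_0=(\mathbb Z/2)^2$, with $H^*(BA_0)=\mathbb F[t_1,t_2]$. Let $L$ be the fibre of $(t_1,t_2)\colon\mathbf 1[2]^{\oplus2}\to\mathbf 1[3]$.
- If $\ell$ is odd, let $A_0=\mathbb Z/\ell$, let $\alpha$ generate $H^1(BA_0)$, and put $t=\beta\alpha$. Let $L$ be the fibre of $\alpha\colon\mathbf 1[2]\to\mathbf 1[3]$.

Let $p\colon X\to BA_0$ be the fibrewise space $\Omega^\infty L$. Its only nonzero homotopy groups are $\pi_1$ and $\pi_2$, both finite $\ell$-groups. For $\ell=2$ it carries classes $e_1,e_2\in H^2(X)$ with $t_1e_1=t_2e_2$. For $\ell$ odd it carries a class $e\in H^2(X)$ with $\alpha e=0$.

The map $(t_2,t_1)\colon\mathbf 1[1]\to\mathbf 1[2]^{\oplus2}$, respectively $\alpha\colon\mathbf 1[1]\to\mathbf 1[2]$, lifts to $L$. We obtain a fibrewise additive map
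$$\sigma\colon BA_0\times B(\mathbb Z/\ell)\to X.$$
For a generator $u$ of $H^1(B(\mathbb Z/\ell))$, we have $\sigma^*e_1=t_2u$, respectively $\sigma^*e=\alpha u$. Put $v=u$ if $\ell=2$ and $v=\beta u$ otherwise. Let $s(N)$ be the sum of the digits of $N$ in base $\ell$.

**Lemma 8.2.** *For $z\in H^*(X)$, the coefficient of $v^N$ in $\sigma^*z$ lies in $H^{\ge s(N)}(BA_0)$.*

*Proof.* The zero section gives a splitting $p_*\mathbf 1=\mathbf 1\oplus M$. Let $M'$ be the constant complex of reduced cochains of $B(\mathbb Z/\ell)$. The map $\mathbf 1[1]\to L$ is zero on stalks, so $\sigma$ is nullhomotopic on fibres. Hence $\sigma^*\colon M\to M'$ is zero on cohomology sheaves. Its $r$-th tensor power is a composite of $r$ such maps, and so raises the Leray filtration by $r$.

Pull $z$ back along the $r$-fold fibrewise sum and take the component with coefficients in $M^{\otimes r}$. Since $\sigma$ is additive, we find that the reduced $r$-fold coproduct of $\sigma^*z$ lies in
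$$H^{\ge r}(BA_0)\otimes\tilde H^*(B(\mathbb Z/\ell))^{\otimes r}.$$
For $r=s(N)$, the reduced $r$-fold coproduct of $v^N$ is nonzero. Indeed, by Lucas' theorem, $(v_1+\dots+v_r)^N$ contains a monomial involving all the variables. The lemma follows by taking the component of fibre degree $\deg v^N$. ∎

*Proof of Theorem 4.1 (c).* Let $\mathcal X$ be the constant $2$-stack over $k$ associated with $X$. It is strongly of finite presentation, and $a_{\mathcal X,K}=a_{X,K}$. We define families $y_N\in R^*(X,\mathbb F)$ as follows. Let $x\colon BA\to X$ be a point.

For $\ell=2$, put $h=t_1t_2(t_1+t_2)$. If $h\ne0$ at $x$, then $t_1,t_2$ are independent there, so $e_1=t_2u_x$ for a unique $u_x\in H^1(BA)$. Put
$$(y_N)_x=h\,u_x^N.$$

For $\ell$ odd, put $h=t$. If $h\neq0$ at $x$, then $e=\alpha u_x$ for some $u_x\in H^1(BA)$, unique modulo $\alpha$. With $v_x=\beta u_x$, put
$$(y_N)_x=h\,(v_x^\ell-t^{\ell-1}v_x)^N.$$
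This does not depend on the choice of $u_x$.

In both cases put $(y_N)_x=0$ if $h=0$ at $x$. These families are compatible with all homomorphisms $A'\to A$.

Suppose that $y_N^q$ comes from $z\in H^*(X)$, and evaluate at the point $\sigma$. The leading term of $\sigma^*z$ in $v$ is $h^qv^{qN}$ for $\ell=2$, and $h^qv^{q\ell N}$ for $\ell$ odd. Lemma 8.2 gives $3q\ge s(N)$. Since $s(N)$ is unbounded, no single $q$ works for all $N$. So the second assertion of (b) fails for $K=\mathbb F_\ell$.

For the first assertion, let $\mathrm Q_b$, $b\ge1$, be the Milnor derivations. Put
$$g=e_1,\quad\mu_b=h\,\mathrm Q_be_1\quad(\ell=2),\qquad\qquad g=\mathrm Q_1\beta e,\quad\mu_b=h\,\mathrm Q_b\beta e\quad(\ell\text{ odd}).$$
At a point where $h\neq0$ we have, respectively,
$$\mathrm Q_be_1=t_2u_x^{2^{b+1}}+t_2^{2^{b+1}}u_x,\qquad\mathrm Q_b\beta e=tv_x^{\ell^b}-t^{\ell^b}v_x.$$
So $g$ divides $\mu_b$ at every point. Let $K=\mathcal End(\mathbf 1/g^\ell)$. By Lemma 3.2, the class $\mu_b^\ell\cdot\mathrm{id}$ lies in $\operatorname{Ker}a_{X,K}$.

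Suppose that its $N$-th power vanishes. Then $\mu_b^m=gz$ for some $z\in H^*(X)$, where $m=\ell N$. The leading term of $\sigma^*z$ in $v$ is, respectively,
$$h^mt_2^{m-1}v^{2^{b+1}m-1},\qquad t^{2m-1}v^{\ell^bm-\ell}.$$
In both cases Lemma 8.2 gives $4m>b$. So the kernel contains classes of arbitrarily large order of nilpotence. ∎
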